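\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Locally linear actions and the $\hat A$-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Atiyah--Hirzebruch vanishing theorem fails for locally linear actions in every dimension $4k\geq 8$, even for very large groups. There are smooth $\Spin$-manifolds of dimension $4k$ with nonzero $\hat A$-genus on which $\U(2k-3)$ acts effectively and locally linearly. For the circle, the action can be taken to be Lipschitz, and smooth outside a single point. As corollaries, we find that the Lawson--Yau theorem fails for locally linear actions, and that Pontryagin numbers give no rational obstruction to locally linear circle actions on $\Spin$-manifolds of these dimensions.
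\end{abstract}

\tableofcontents

\section{Introduction}

One of the basic obstructions to symmetry of a manifold was found by Atiyah and Hirzebruch \cite{AH} in 1970.
\begin{theorem}\label{thm AH}
If a compact, connected Lie group acts smoothly and nontrivially on a closed, connected $\Spin$-manifold $M$, then $\hat A(M)=0$.
\end{theorem}

This result led to the rigidity theorem for elliptic genera \cite{BT, Taubes, Witten}. For nonabelian groups it has a geometric explanation: Lawson and Yau \cite{LY} proved that an effective smooth action gives rise to a metric of positive scalar curvature, and then Lichnerowicz' theorem \cite{Lich} applies. The extent to which the $\Spin$-condition can be relaxed was studied in \cite{AD, Wiemeler}.

This note is about the smoothness assumption. By Novikov's theorem \cite{Novikov}, the conclusion of Theorem \ref{thm AH} only involves the topological manifold underlying $M$, and so does the $\Spin$-condition. So one may ask if the theorem holds for actions that are \emph{locally linear}. This means that every orbit has an invariant neighbourhood that is equivariantly homeomorphic to one in a smooth action (see Chapter IV of \cite{Bredon}). If it does not, one may still ask if it holds for groups that are large compared to the dimension of $M$.

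Theorems \ref{thm large} and \ref{thm point} give negative answers, in all dimensions $4k\geq 8$. The group in Theorem \ref{thm large} has rank $2k-3$, whereas no group of rank larger than $2k$ can act in this way. Consequences for scalar curvature, cobordism and other genera are given in Corollaries \ref{cor psc}--\ref{cor genus}.

\subsection*{Earlier work}

The closest earlier examples that we know of come from Brieskorn varieties \cite{Brieskorn, HM}. The group $\OO(2k-1)$, of rank $k-1$, acts on the Milnor fibre of
\[
z_0^{6j-1}+z_1^3+z_2^2+\dots+z_{2k}^2.
\]
For suitable $j$, coning off the boundary gives a continuous action on a smooth $\Spin$-manifold with nonzero $\hat A$-genus. This action is not locally linear, because the fixed point set of $\SO(2k-2)$ contains the cone on a homology $3$-sphere that is not simply connected. For $k=2$, this rules out all circle subgroups. For $k\geq 3$, unknotting in codimension three suggests that some smaller subgroups do act locally linearly.

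Furthermore, the freedom to change the characteristic classes of a topological action by surgery on its orbit space is central to the work of Cappell, Weinberger and Yan \cite{CWY1, CWY2, Weinberger}. So the mere existence of a locally linear circle action violating Theorem \ref{thm AH} in some high dimension may well be known to experts, and we do not claim it as new. To our knowledge, the examples in dimension eight and the examples with groups of rank $2k-3$ are new.

Two ideas in the proofs are borrowed. Diffeomorphisms of products of discs and projective spaces were used to construct semifree circle actions by Browder and Petrie \cite{BP}. Varying Pontryagin classes by surgery, so that the $\hat A$-genus changes while the signature does not, is the method used in \cite{HSS, KKRW} to construct bundles over spheres.

\section{Results and applications}\label{sec results}

Fix an integer $k\geq 2$. The manifold $S^2\times\CP^{2k-1}$ is simply connected, and its second Stiefel--Whitney class is zero. Hence every closed smooth manifold homotopy equivalent to it is a $\Spin$-manifold of dimension $4k$.

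\begin{theorem}\label{thm large}
There are infinitely many pairwise non-homeomorphic closed smooth manifolds $M$, homotopy equivalent to $S^2\times\CP^{2k-1}$, such that
\[
\hat A(M)\neq 0,
\]
and such that $\U(2k-3)$ acts effectively and locally linearly on $M$, with a seven-dimensional orbit space.
\end{theorem}

For the circle, the failure of smoothness can be confined to one point. Recall that an action is \emph{semifree} if it is free outside its fixed point set.

\begin{theorem}\label{thm point}
There is a closed smooth manifold $M$, homotopy equivalent to $S^2\times\CP^{2k-1}$, with $\hat A(M)\neq0$, and a semifree, locally linear circle action on $M$ such that
\begin{enumerate}
\item the action is smooth on the complement of one fixed point;
\item the action map $S^1\times M\to M$ is Lipschitz;
\item the fixed point set has two components, of codimensions $2$ and $4k-2$.
\end{enumerate}
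\end{theorem}

Palais \cite{Palais} proved that $C^1$-actions by compact Lie groups on closed manifolds are $C^1$-equivalent to smooth ones. So Theorem \ref{thm AH} holds for $C^1$-actions, and by Theorem \ref{thm point} it fails for locally linear Lipschitz actions.

The first application shows that the Lawson--Yau theorem has no locally linear version, for any group.

\begin{corollary}\label{cor psc}
Let $K$ be a compact Lie group with a faithful unitary representation of dimension at most $2k-3$. Then $K$ acts effectively and locally linearly on a closed, simply connected smooth $4k$-manifold $M$ with the following property. No smooth manifold homeomorphic to $M$ admits a metric of positive scalar curvature, or a nontrivial smooth circle action.
\end{corollary}

Rationally, the $\hat A$-genus is the only Pontryagin number that obstructs smooth circle actions on $\Spin$-manifolds \cite{AH}. For locally linear actions, no obstruction is left.

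\begin{corollary}\label{cor cobordism}
Every closed, oriented smooth manifold of dimension $4k\geq8$ has a nonzero multiple that is oriented cobordant to a smooth $\Spin$-manifold with a locally linear circle action that is nontrivial on every component.
\end{corollary}

If the action in Theorem \ref{thm point} were smooth, then its third property would force all elliptic genera of $M$ to vanish \cite{HS}. Of these genera, only the signature remains. By a \emph{genus}, we mean a ring homomorphism from the oriented cobordism ring to a commutative $\Q$-algebra $R$.

\begin{corollary}\label{cor genus}
Let $\varphi$ be a genus that vanishes on all manifolds as in Theorem \ref{thm point}, for all $k\geq2$. Then there is a $\kappa\in R$ such that
\[
\varphi(X)=\kappa^{j}\sign(X)
\]
for all closed, oriented smooth manifolds $X$ of dimension $4j$.
\end{corollary}

\begin{remark}
The bound $4k\geq 8$ is optimal. By Fintushel's classification \cite{Fintushel}, locally linear circle actions on closed oriented $4$-manifolds are equivalent to smooth ones, so Theorem \ref{thm AH} holds for them.

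We do not determine the optimal rank. If $\hat A(M)\neq0$, then a torus acting locally linearly on $M$ has a fixed point, by localisation in rational equivariant cohomology. So its rank is at most $2k$ if the action is effective. We do not know if the ranks $2k-2$, $2k-1$ and $2k$ occur.
\end{remark}

\section{Equivariant gluing maps}\label{sec gluing}

We will use the following facts about topological manifolds, for which we refer to \cite{KS}.
\begin{enumerate}
\item[(T1)] Rational Pontryagin classes, and hence the total $L$-class, are defined for topological microbundles. They are multiplicative under direct sums, and agree with the usual classes for vector bundles. The signature theorem holds for closed, oriented topological manifolds.
\item[(T2)] A closed topological manifold of dimension at least five has only finitely many isotopy classes of smooth structures.
\end{enumerate}

Let $Y$ be a closed manifold, and let $\Psi$ be a homeomorphism of $\R\times Y$ that equals the identity outside a compact set. We view $\Psi$ as a homeomorphism of $S^1\times Y$, where $S^1=\R\cup\{\infty\}=\partial D^2$, and set
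\[
M(\Psi):=(D^2\times Y)\cup_{\Psi}(D^2\times Y).
\]
A homotopy from the identity to $\Psi$ determines a homotopy equivalence $M(\Psi)\to S^2\times Y$, equal to the identity on the first copy of $D^2\times Y$. If $Y$ is a complex projective space, we then write $y$ and $x$ for the pullbacks of the standard generators of $H^2(S^2;\Z)$ and $H^2(Y;\Z)$, respectively. If $Y=\CP^n$ with $n\geq2$, these classes do not depend on the homotopy. Indeed, $y$ is Poincar\'e dual to a fibre $\{\mathrm{pt}\}\times Y$, and $x$ is the only class that restricts to the generator on such a fibre and satisfies $x^{n+1}=0$.

From now on, fix an odd integer $m\geq3$. For $q\geq0$, consider the projective space
\[
Y_q:=\mathbb{P}(\C^m\oplus\C^q)=\CP^{m+q-1},
\]
on which $\U(q)$ acts via the second summand. We will use the odd power series
\begin{equation}\label{eq h}
h(x):=\frac{\tanh x}{\cosh^2x}=\sum_{j\geq1}h_jx^{2j-1}.
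\end{equation}
A map from $\R\times Y$ to itself will be called \emph{admissible} if it equals the identity outside a compact subset of $(-1,1)\times Y$. For a homotopy to be admissible, we require that one compact set works for all of its stages.

\begin{lemma}\label{lem diffeo}
There are a nonzero integer $c$ and an admissible diffeomorphism $\phi$ of $\R\times Y_0$, smoothly and admissibly homotopic to the identity, such that for all $a\geq1$,
\begin{equation}\label{eq L0}
L\bigl(M(\phi^a)\bigr)=\Bigl(\frac{x}{\tanh x}\Bigr)^{m}\bigl(1+ac\,y\,h(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The manifold $W:=[0,1]\times[-1,1]\times Y_0$ is simply connected, of dimension $2m\geq 6$. Since $m$ is odd, the smooth surgery sequence relative to the boundary \cite{Browder, Wall} has the form
\[
\mathcal{S}_{\partial}(W)\longrightarrow[W/\partial W,G/O]\longrightarrow L_{2m}(\Z)=\Z/2.
\]
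These sets are groups under stacking in the first coordinate, and the maps are homomorphisms.

A normal invariant $\eta$ determines a stable vector bundle $\xi_\eta$ on $W/\partial W$. We choose its sign so that the stable tangent bundle of the domain of a corresponding normal map is the pullback of $TW\oplus\xi_\eta$, relative to the boundary. The space $W/\partial W$ is the double suspension of $(Y_0)_+$, so its reduced cohomology is $y\cdot H^*(Y_0)$, and all products in it vanish. Hence
\[
\eta\longmapsto L(\xi_\eta)-1\quad\in\ \bigoplus_{j\geq1}y\cdot H^{4j-2}(Y_0;\Q)
\]
is a homomorphism. It is an isomorphism after tensoring with $\Q$, because $G/O\to BO$ is a rational equivalence, and the coefficient of $p_j$ in $L_j$ is nonzero. Thus there is an $\eta$ with $L(\xi_\eta)=1+c\,y\,h(x)$ for some nonzero integer $c$. After doubling $\eta$ and $c$, we may assume that its surgery obstruction is zero. Then $\eta$ is the normal invariant of a homotopy equivalence $f\colon V\to W$ that is a diffeomorphism near the boundary.

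Now $V$ is an $h$-cobordism from $\{0\}\times[-1,1]\times Y_0$ to $\{1\}\times[-1,1]\times Y_0$, with a given product structure on its sides. By the $h$-cobordism theorem, we may identify $V$ with $W$ in such a way that $f$ is the identity near the first end and near the sides. On the other end, $f$ is then an admissible diffeomorphism $\phi$. Composing $f$ with the projection to $[-1,1]\times Y_0$ gives an admissible homotopy from the identity to $\phi$, which we may take to be smooth.

The manifold $M(\phi)$ is obtained from $S^2\times Y_0$ by removing a copy of $W$ and gluing in $V$ via $f|_{\partial V}$. So its $L$-class is $L(Y_0)L(\xi_\eta)$, which is \eqref{eq L0} for $a=1$. Stacking $a$ copies of $f$ replaces $\phi$ by $\phi^a$ and $\eta$ by $a\eta$, and this gives \eqref{eq L0} in general.
\end{proof}

Fix $\phi$ as in Lemma \ref{lem diffeo}, and a smooth admissible homotopy $(\phi_u)_{u\in[0,1]}$ from the identity to $\phi$. Consider the Hopf bundle
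\[
\R\times S^{2m-1}\to\R\times Y_0.
\]
Parallel transport along the paths $u\mapsto\phi_u(t,z)$ lifts $(\phi_u)$ to an admissible homotopy $(\psi_u)$ of smooth, circle-equivariant self-maps of $\R\times S^{2m-1}$, starting at the identity. The map $\psi:=\psi_1$ is a bundle map covering a diffeomorphism, so it is a diffeomorphism. Write
\[
\psi(t,v)=\bigl(\tau(t,v),\sigma(t,v)\bigr).
\]
Equivariance means that $\tau(t,\zeta v)=\tau(t,v)$ and $\sigma(t,\zeta v)=\zeta\sigma(t,v)$, for $\zeta\in S^1$.

We extend $\phi$ to $\R\times Y_q$ by a version of the Alexander trick. Write points of $Y_q$ as $[rv:w]$, with $v\in S^{2m-1}$, $r\geq0$, $w\in\C^q$ and $r^2+|w|^2=1$. Define
\begin{equation}\label{eq Phi}
\Phi_q\bigl(t,[rv:w]\bigr):=
\begin{cases}
\bigl(r\,\tau(t/r,v),\,[\,r\,\sigma(t/r,v):w\,]\bigr)&\text{if $r>0$;}\\[2pt]
\bigl(t,[0:w]\bigr)&\text{if $r=0$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem Phi}
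The map $\Phi_q$ is an admissible, $\U(q)$-equivariant homeomorphism of $\R\times Y_q$. It is a diffeomorphism outside $\{0\}\times\mathbb{P}(\C^q)$. One has $\Phi_0=\phi$, and $\Phi_q$ restricts to $\Phi_{q-1}$ on $\R\times Y_{q-1}$. There are admissible homotopies from the identity to the maps $\Phi_q$, compatible with these restrictions.
\end{lemma}

\begin{proof}
Equivariance of $\psi$ implies that \eqref{eq Phi} is well-defined. It commutes with $\U(q)$, since it leaves $w$ unchanged. The function $\tau(t,v)-t$ is bounded, say by $C$, so
\[
|r\,\tau(t/r,v)-t|\leq Cr.
\]
Hence $\Phi_q$ is continuous at points with $r=0$. It is smooth where $r>0$, and it equals the identity where $|t|\geq r$. So it is smooth outside the set where $t=r=0$.

Formula \eqref{eq Phi} can be applied to any admissible equivariant map in place of $\psi$. It preserves $r$, and it respects compositions. Applying it to $\psi^{-1}$ gives the inverse of $\Phi_q$, and applying it to the maps $\psi_u$ gives the homotopies. The remaining statements are immediate from \eqref{eq Phi}.
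\end{proof}

For $a\geq1$, set
\[
M_{q,a}:=M(\Phi_q^a).
\]
Note that $\Phi_q^a$ is the map \eqref{eq Phi} associated to $\psi^a$. By Lemma \ref{lem Phi}, there are inclusions $M_{q-1,a}\subset M_{q,a}$, and homotopy equivalences
\begin{equation}\label{eq htpy}
M_{q,a}\simeq S^2\times\CP^{m+q-1}
\end{equation}
compatible with them.

\begin{lemma}\label{lem action}
The action by $\U(q)$ on $M_{q,a}$ is effective and locally linear. There is an integer $a_0\geq 1$, depending on $m$ and $q$, such that $M_{q,a}$ is homeomorphic to a smooth manifold whenever $a_0$ divides $a$.
\end{lemma}

\begin{proof}
The action on $Y_q$ is effective. The space $M_{q,a}$ is equivariantly homeomorphic to the union of two open copies of the smooth $\U(q)$-manifold $\R^2\times Y_q$, glued along the complements of $\{0\}\times Y_q$ by the map
\[
(s,\theta,z)\longmapsto\bigl(1/s,\Phi_q^a(\theta,z)\bigr).
\]
Here $(s,\theta)$ are polar coordinates on $\R^2$, and $z\in Y_q$. So $M_{q,a}$ is a topological manifold, and the action is locally linear.

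The homeomorphism $\Phi_q$ permutes the isotopy classes of smooth structures on $S^1\times Y_q$. By (T2), some power $\Phi_q^{a_0}$ fixes the class of the standard structure. This means that $\Phi_q^{a_0}$ is isotopic to a diffeomorphism, and then so are its powers. Isotopic gluing maps give homeomorphic manifolds, so the second claim follows.
\end{proof}

\begin{lemma}\label{lem normal}
For $q\geq1$, the submanifold $M_{q-1,a}\subset M_{q,a}$ has a neighbourhood homeomorphic, relative to $M_{q-1,a}$, to the total space of a complex line bundle with first Chern class $\pm x$.
\end{lemma}

\begin{proof}
We may replace $\psi$ by $\psi^a$, so we suppress $a$ from the formulas. The set $U:=Y_q\setminus\{[0:\dots:0:1]\}$ is the total space of the hyperplane bundle over $Y_{q-1}$, and $\Phi_q$ preserves $\R\times U$. Write points of $U$ as $[rv:w':s]$, with $w'\in\C^{q-1}$ and $s\in\C$, now normalised by $r^2+|w'|^2=1$. For $u\in[0,1]$, put
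\[
\mu:=\frac{r}{\sqrt{1+u^2|s|^2}},
\]
and consider the map
\[
\bigl(t,[rv:w':s]\bigr)\longmapsto\bigl(\mu\,\tau(t/\mu,v),\,[\,r\,\sigma(t/\mu,v):w':s\,]\bigr),
\]
extended by the identity where $r=0$. As in the proof of Lemma \ref{lem Phi}, these maps form an isotopy of $S^1\times U$. The isotopy is constant on the zero section. For $u=1$ we obtain $\Phi_q$, and for $u=0$ we obtain an automorphism of the line bundle $S^1\times U\to S^1\times Y_{q-1}$ covering $\Phi_{q-1}$.

So the open set $(D^2\times U)\cup_{\Phi_q}(D^2\times U)$ is homeomorphic to a line bundle over $M_{q-1,a}$. The first Chern class of this bundle is, up to sign, the restriction of the Poincar\'e dual of $M_{q-1,a}$. That dual class is $x$, because \eqref{eq htpy} is a homotopy equivalence of pairs.
\end{proof}

\section{Proofs of the results}

The Pontryagin classes of $M_{q,a}$ are determined by those of $M_{0,a}$ and the signature theorem. The series \eqref{eq h} was chosen so that the answer has the same form for all $q$. We write $[x^n]F$ for the coefficient of $x^n$ in a power series $F$.

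\begin{proposition}\label{prop L}
Let $q\geq0$, and set $n:=m+q-1$. Then
\[
L(M_{q,a})=\Bigl(\frac{x}{\tanh x}\Bigr)^{n+1}\bigl(1+ac\,y\,h(x)\bigr).
\]
\end{proposition}

\begin{proof}
We use induction on $q$. The case $q=0$ is Lemma \ref{lem diffeo}, so let $q\geq1$.

A fibre $\{\mathrm{pt}\}\times Y_q$ has a product neighbourhood in $M_{q,a}$. So $L(M_{q,a})$ restricts to $L(Y_q)$ on it, and
\[
L(M_{q,a})=\Bigl(\frac{x}{\tanh x}\Bigr)^{n+1}\bigl(1+y\,g(x)\bigr)
\]
for an odd polynomial $g$, determined modulo $x^{n+1}$. By Lemma \ref{lem normal} and (T1), the restriction of this class to $M_{q-1,a}$ equals $L(M_{q-1,a})\cdot x/\tanh x$. The induction hypothesis therefore gives
\[
g\equiv ac\,h+\varepsilon x^n\pmod{x^{n+1}}
\]
for some $\varepsilon\in\Q$. If $n$ is even, then $\varepsilon=0$, because $g$ and $h$ are odd.

Suppose that $n$ is odd. The signature of $M_{q,a}$ is zero by \eqref{eq htpy}. So the signature theorem says that
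\[
0=[x^n]\Bigl(\frac{x}{\tanh x}\Bigr)^{n+1}g(x)
=\varepsilon+ac\,\Res_{x=0}\frac{\mathrm{d}x}{\tanh^{n}x\,\cosh^2x}.
\]
The substitution $s=\tanh x$ turns the last residue into $\Res_{s=0}s^{-n}\,\mathrm{d}s$. This is zero, since $n\geq m\geq3$. Hence $\varepsilon=0$.
\end{proof}

Next, we compute arbitrary genera. Let $\varphi$ be a genus, with even characteristic power series $Q$. Write
\[
\log Q(x)=\sum_{j\geq1}g_jx^{2j},\qquad
\log\frac{x}{\sinh x}=\sum_{j\geq1}b_jx^{2j},\qquad
\log\frac{x}{\tanh x}=\sum_{j\geq1}\ell_jx^{2j}.
\]
Each $b_j$ is a nonzero multiple of the Bernoulli number $B_{2j}$, so it is nonzero. The identity $\sinh 2x=2\sinh x\cosh x$ implies that
\begin{equation}\label{eq ell}
\ell_j=(2-4^j)\,b_j\neq0.
\end{equation}

\begin{proposition}\label{prop genus}
Suppose that $n:=m+q-1=2k-1$. Then
\begin{equation}\label{eq genus}
\varphi(M_{q,a})=ac\,[x^{n}]\Bigl(Q(x)^{n+1}\sum_{j\geq1}\frac{g_j}{\ell_j}\,h_j\,x^{2j-1}\Bigr).
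\end{equation}
In particular, $\hat A(M_{q,a})=a\,\hat A(M_{q,1})\neq0$.
\end{proposition}

\begin{proof}
Let $s_j\in H^{4j}(M_{q,a};\Q)$ be the $j$th power sum in the squares of the formal Pontryagin roots. Then the total $L$-class is $\exp\sum_j\ell_js_j$, and the total $\varphi$-class is $\exp\sum_jg_js_j$. Taking logarithms in Proposition \ref{prop L}, and using that $y^2=0$, we find that
\[
s_j=(n+1)x^{2j}+\frac{ac\,h_j}{\ell_j}\,y\,x^{2j-1}.
\]
So the total $\varphi$-class equals
\[
Q(x)^{n+1}\Bigl(1+ac\,y\sum_{j\geq1}\frac{g_j}{\ell_j}\,h_j\,x^{2j-1}\Bigr).
\]
The coefficient of $yx^n$ in this class is \eqref{eq genus}.

For the $\hat A$-genus, we have $Q(x)=(x/2)/\sinh(x/2)$, so $g_j=4^{-j}b_j$. Write $Q(x)^{n+1}=\sum_{i\geq0}\alpha_ix^{2i}$. Then \eqref{eq ell} and \eqref{eq genus} give
\begin{equation}\label{eq Ahat}
\hat A(M_{q,a})=-ac\sum_{j=1}^{k}\frac{\alpha_{k-j}\,h_j}{4^j(4^j-2)}.
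\end{equation}
All even Taylor coefficients of $x/\sin x$ are positive, and so are all odd Taylor coefficients of $\tan x/\cos^2x$. Therefore,
\[
(-1)^i\alpha_i>0\qquad\text{and}\qquad(-1)^{j-1}h_j>0
\]
for all $i\geq 0$ and $j\geq 1$. Every term of the sum in \eqref{eq Ahat} is thus nonzero, with sign $(-1)^{k-1}$. So the sum is nonzero.
\end{proof}

\begin{remark}
For $k=2$, we have $\alpha_1=-1/6$, $h_1=1$ and $h_2=-4/3$, and \eqref{eq Ahat} equals $3ac/112$. This can be checked directly. Proposition \ref{prop L} gives $p_1=4x^2+3ac\,xy$, so $p_1^2=24ac\,x^3y$. And an $8$-manifold with signature zero has $\hat A$-genus $p_1^2/896$.
\end{remark}

\medskip
\noindent\emph{Proof of Theorem \ref{thm large}.}
Take $m=3$ and $q=2k-3$, so that $m+q-1=2k-1$. By Lemma \ref{lem action} and \eqref{eq htpy}, the manifolds $M_{q,a}$ with $a_0\mid a$ are smoothable and homotopy equivalent to $S^2\times\CP^{2k-1}$, and $\U(q)$ acts effectively and locally linearly on them. The principal orbits are spheres of dimension $2q-1=4k-7$, so the orbit space has dimension seven.

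By Proposition \ref{prop genus}, the numbers $|\hat A(M_{q,a})|$ are nonzero and distinct. They are homeomorphism invariants by (T1), so these manifolds are pairwise non-homeomorphic.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm point}.}
Take $m=2k-1$ and $q=1$. The circle $\U(1)$ acts semifreely on $Y_1$, and it fixes $Y_0$ and the point $o:=[0:1]$. So it acts semifreely on $M:=M_{1,a}$. The fixed point set consists of $M_{0,a}$ and a $2$-sphere, of codimensions $2$ and $4k-2$, respectively. The action is locally linear by Lemma \ref{lem action}, and $\hat A(M)\neq0$ by Proposition \ref{prop genus}. It remains to choose $a$, and a smooth structure on $M$.

The gluing map $\Phi_1^a$ is a diffeomorphism outside the point $(0,o)\in\R\times Y_1$. Let $p\in M$ be the corresponding point. Near $o$, use the coordinates
\[
z\longmapsto[z:\sqrt{1-|z|^2}],\qquad z\in\C^m,\quad |z|<1,
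\]
in which the action is linear. In these coordinates, $\Phi_1$ is the restriction of the equivariant homeomorphism
\[
F(t,rv):=r\,\psi(t/r,v),\qquad F(t,0):=(t,0),
\]
of $\R\times\C^m$. The map $F$ commutes with dilations, and it is a diffeomorphism outside the origin. Thus a neighbourhood of $p$ in $M$ is equivariantly identified with a neighbourhood of the origin in
\[
C:=H\cup_{F^a}H,\qquad\text{where } H:=[0,\infty)\times\R\times\C^m.
\]

Let $s$ be the first coordinate on $H$, and let $\rho$ be the Euclidean norm. The vector field $\rho\,\partial_s$ on $H\setminus\{0\}$ is invariant under the circle and under dilations, and it points inwards along the boundary. Its flow defines collars, and hence a smooth structure on $C\setminus\{0\}$ for which the circle and the dilations act smoothly. On each copy of $(D^2\times Y_1)\setminus\{p\}$, choose a circle-invariant vector field that points inwards along the boundary, and equals $\rho\,\partial_s$ near $p$. The resulting collars define a smooth structure on $M\setminus\{p\}$. The action is smooth for this structure, which agrees near $p$ with the one on $C\setminus\{0\}$.

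Let $\Sigma$ be the quotient of $C\setminus\{0\}$ by dilations. It is a closed smooth manifold with a smooth circle action. There is a circle-equivariant diffeomorphism
\[
C\setminus\{0\}\cong\Sigma\times(0,\infty),
\]
obtained from an invariant positive smooth function that is homogeneous of degree one. The manifold $\Sigma$ consists of two discs of dimension $4k-1$, glued along the $a$th power of the diffeomorphism of $S^{4k-2}$ induced by $F$. Its class in the group $\Theta_{4k-1}$ of homotopy spheres is therefore $a$ times a fixed element. This group is finite \cite{KM}, so we can choose $a$ such that $\Sigma$ is diffeomorphic to $S^{4k-1}$.

Such a diffeomorphism identifies $C$ with $\R^{4k}$, and so extends the smooth structure over $p$. In the resulting chart at $p$, the action is the cone on a smooth circle action on $S^{4k-1}$. The first derivatives of such an action are bounded on the punctured unit ball. So the action map is Lipschitz near $p$, and it is smooth elsewhere.
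\hfill$\square$

\medskip

We end with the proofs of the corollaries.

\medskip
\noindent\emph{Proof of Corollary \ref{cor psc}.}
Embed $K$ into $\U(2k-3)$, and let $M$ be as in Theorem \ref{thm large}. Restrictions of locally linear actions to closed subgroups are locally linear, because restrictions of smooth actions are smooth. Every smooth manifold homeomorphic to $M$ is a $\Spin$-manifold, and its $\hat A$-genus is nonzero by (T1). So the claim follows from Lichnerowicz' theorem and Theorem \ref{thm AH}.
\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{cor cobordism}.}
Let $X$ be the given manifold, and let $M$ be as in Theorem \ref{thm point}. Choose integers $d\neq0$ and $e$ such that $\hat A(dX-eM)=0$. By the theorem in Section 2.3 of \cite{AH}, a closed, oriented $4k$-manifold with vanishing $\hat A$-genus has a nonzero multiple that is oriented cobordant to a $\Spin$-manifold with a smooth circle action that is nontrivial on every component. So $l(dX-eM)$ is cobordant to such a manifold $N$, for some $l\neq0$. Then $ldX$ is cobordant to the disjoint union of $N$ and $leM$.
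\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{cor genus}.}
For each $k\geq2$, apply \eqref{eq genus} to the manifold constructed in the proof of Theorem \ref{thm point}. This gives an equation of the form
\begin{equation}\label{eq recursion}
\frac{h_k}{\ell_k}\,g_k+P_k(g_1,\dots,g_{k-1})=0,
\end{equation}
where $P_k$ is a polynomial with rational coefficients that does not depend on $\varphi$. Since $h_k\neq0$, the equations \eqref{eq recursion} determine all $g_k$ in terms of $g_1$.

Set $\kappa:=g_1/\ell_1$. The genus given by $\kappa^j\sign$ in dimension $4j$ has coefficients $\kappa^j\ell_j$, and the first of these is $g_1$. It vanishes on the same manifolds, because they have signature zero. So it also satisfies \eqref{eq recursion}, and hence it equals $\varphi$.
\hfill$\square$

\end{document}
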